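\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dirichlet heat kernels for subordinate Brownian motions]
{A short proof of the Dirichlet heat kernel estimates for subordinate Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Mimica on two-sided Dirichlet heat kernel estimates in $C^{1,1}$ open sets for subordinate Brownian motions whose scaling order may equal $2$. A Girsanov transformation of the Brownian motion, which leaves the subordinator unchanged, reduces survival inside or outside a ball to survival on a half-line. No barriers or Harnack inequalities are needed, and three hypotheses of the original theorem are removed.
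\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet heat kernel $p_D(t,x,y)$ of a L\'evy process is the density at time $t$ of the process started at $x$ and killed when it leaves the open set $D$. Closed formulas for it are rare, and one looks instead for matching upper and lower bounds. For isotropic stable processes in $C^{1,1}$ open sets such bounds were found by Chen, Kim and Song \cite{CKS10}. Bogdan, Grzywny and Ryznar \cite{BGR10} then expressed them through survival probabilities. Isotropic processes of scaling order below $2$ were treated in \cite{BGR14,BGR15,CKS14}, and symmetric processes in a half-space in \cite{CK}.

Kim and Mimica \cite{KM}, building on the estimates in $\R^d$ of \cite{M}, reached the order $2$ for subordinate Brownian motions. Later work covers processes with a Gaussian part \cite{BK} and processes with few small jumps \cite{CKK}. The proof in \cite{KM} uses a parabolic Harnack inequality, two barrier computations, a gradient estimate for harmonic functions, and a dyadic iteration for exit distributions near the boundary. The aim of this paper is to prove the main theorem of \cite{KM} without these tools.

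Let $B$ be a Brownian motion in $\R^d$, $d\ge1$, with generator $\Delta$. Let $S$ be an independent subordinator without drift, with L\'evy measure $\mu$ of infinite mass and Laplace exponent
\[
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda u})\,\mu(du).
\]
The subordinate Brownian motion is $X_t=B_{S_t}$. Put $g(u,\rho):=(4\pi u)^{-d/2}e^{-\rho^2/(4u)}$. The transition density of $X$ is $p(t,|x-y|)$ and its jump kernel is $j(|x-y|)$, where
\[
p(t,\rho):=\EE\, g(S_t,\rho),\qquad j(\rho):=\int_0^\infty g(u,\rho)\,\mu(du).
\]
Both are positive and decreasing in $\rho$. For an open set $D$ let $\tau_D$ be the exit time of $X$ from $D$, and let $\delta_D(x)$ be the distance from $x$ to $D^c$. The kernel
\[
p_D(t,x,y):=p(t,|x-y|)-\EE_x\big[p(t-\tau_D,|X_{\tau_D}-y|);\,\tau_D<t\big]
\]
is the transition density of $X$ killed at $\tau_D$. It is symmetric and continuous, satisfies the semigroup identity, and increases with $D$; see \cite{CZ} and \cite[Section 1]{KM}.

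The hypotheses concern the function $H(\lambda):=\phi(\lambda)-\lambda\phi'(\lambda)$.

\begin{defn}
Let $a\ge0$ and $\gamma,\delta,C_L,C_U>0$. A positive function $f$ on $(0,\infty)$ satisfies $L_a(\gamma,C_L)$ if $f(k\lambda)\ge C_Lk^\gamma f(\lambda)$ whenever $\lambda>a$ and $k\ge1$. It satisfies $U_a(\delta,C_U)$ if $f(k\lambda)\le C_Uk^\delta f(\lambda)$ in the same range.
\end{defn}

We take $C^{1,1}$ open sets in the uniform sense of \cite{KM}; they may be unbounded or disconnected. The only property we use is the standard ball condition (see \cite[Section 1]{KM} and \cite[Section 2]{AKSZ}). It says that for some $R_0>0$, at every boundary point there are two tangent balls of radius $R_0$, one in $D$ and the other in $D^c$. Using the boundary point nearest to $x\in D$, we get:
\begin{itemize}
\item[(I)] for each $R\le R_0$, the point $x$ lies in a ball $U\subset D$ of radius $R$ such that $\delta_U(x)=\delta_D(x)\wedge R$;
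\item[(E)] if $D\neq\R^d$, there is $z$ with $\overline{B(z,R_0)}\subset D^c$ and $|x-z|=R_0+\delta_D(x)$.
\end{itemize}

To state the result, set
\[
\Phi(\rho):=\frac1{\phi(\rho^{-2})},\qquad r_t:=\Phi^{-1}(t)=\phi^{-1}(t^{-1})^{-1/2},
\]
\[
q(t,\ell):=1\wedge\sqrt{\Phi(\ell)/t},\qquad q_D(t,x):=q(t,\delta_D(x)),
\]
with $q_{\R^d}:=1$. For $b>0$ set
\[
\Theta_b(t,\rho):=r_t^{-d}\wedge\Big(t\rho^{-d}H(\rho^{-2})+r_t^{-d}e^{-b\rho^2/r_t^2}\Big),\qquad \Theta_b(t,0):=r_t^{-d}.
\]

\begin{thm}\label{t:main}
Suppose that $H$ satisfies $L_a(\gamma,C_L)$ and $U_a(\delta,C_U)$ with $a\ge0$, $\gamma>0$ and $\delta<2$. Let $D\subset\R^d$ be a $C^{1,1}$ open set and let $T>0$.

\smallskip\noindent
{\rm(a)} There are $c_1,c_2,a_U>0$ such that, for $0<t\le T$ and $x,y\in D$,
\begin{align}
p_D(t,x,y)&\le c_1\,q_D(t,x)\,q_D(t,y)\,p(t,|x-y|/3)\label{e:up1}\\
&\le c_2\,q_D(t,x)\,q_D(t,y)\,\Theta_{a_U}(t,|x-y|).\label{e:up2}
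\end{align}
{\rm(b)} If $D$ is bounded or $a=0$, there are $c_3,a_L>0$ such that, for $0<t\le T$ and $x,y\in D$,
\[
p_D(t,x,y)\ge c_3\,q_D(t,x)\,q_D(t,y)\,\Theta_{a_L}(t,|x-y|).
\]
{\rm(c)} If $D$ is bounded, there is $c_4\ge1$ such that, for $t\ge T$ and $x,y\in D$,
\[
c_4^{-1}\le\frac{p_D(t,x,y)}{e^{-t\lambda^D}\sqrt{\Phi(\delta_D(x))\,\Phi(\delta_D(y))}}\le c_4,
\]
where $-\lambda^D<0$ is the largest eigenvalue of the generator of the killed process.
\end{thm}

\begin{remark}
Theorem \ref{t:main} contains \cite[Theorem 1.3]{KM}. The global scaling assumed there in (b) for unbounded $D$ is our case $a=0$. That theorem has three further hypotheses, none of which we need:
\begin{itemize}
\item $j(\rho)\le cj(\rho+1)$ for $\rho>1$;
\item $\gamma>1/2$ when $\delta\ge1$;
\item in (b), comparability of the path distance in each component of $D$ with the Euclidean distance.
\end{itemize}
For example, $\mu(du)=u^{-2}(\log u)^{-2}\mathbf 1_{(0,1/2)}(u)\,du$ is now allowed. Here $H(\lambda)$ is comparable to $\lambda(\log\lambda)^{-2}$ for large $\lambda$, while $j(\rho+1)\le e^{-\rho}j(\rho)$. We do not discuss the other results of \cite{KM}, on half-space-like domains for large times and on Green functions.
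\end{remark}

The main difficulty is the boundary decay of $\PP_x(\tau_D>t)$. By (I) and (E) it is enough to consider a ball and the exterior of a ball, and there only the Bessel process $|B|$ matters. Until $|B|$ has run for a macroscopic time or distance, its law has a density bounded above and below with respect to the law of a linear Brownian motion. This is classical (see \cite{Y}), and it does not involve $S$. So the curved problem becomes the half-line problem, except on the event that $B$ runs that far before $X$ is killed. Wald's identities bound the probability of this event by the mean lifetime on the half-line, which already has the right boundary decay. This argument, Proposition \ref{p:key}, is the main new point, and it needs no scaling condition.

A second simplification concerns the lower bound. The Gaussian term of $\Theta_b$ matters only when $|x-y|$ is at most of order $\sqrt{r_t}$. At such distances, two points at depth of order $r_t$ are joined by a straight segment in $D$, so no chaining is needed.

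Apart from textbook facts, we quote one result: the estimate of Kwa\'snicki, Ma{\l}ecki and Ryznar \cite{KMR} for the half-line, stated as Theorem \ref{t:half}. The passage from survival probabilities to heat kernels follows the scheme of \cite{BGR10}, as adapted in \cite{CK,KM}, and we give it in full.

Section 2 proves the estimates in $\R^d$ that we need, and Section 3 gives lower bounds away from the boundary. The survival probabilities are estimated in Section 4. Part (a) of the theorem is proved in Section 5, and parts (b) and (c) in Section 6.

From now on the hypotheses of Theorem \ref{t:main} are in force and $T$ is fixed. Unless stated otherwise,
\[
0<t\le T\qquad\text{and}\qquad r:=r_t,\quad\text{so that }\Phi(r)=t.
\]
Decreasing $R_0$ if necessary, we assume $R_0\le r_T$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d,\phi,T,R_0$, and in Section 6 on $D$ if it is bounded, but never on $t,x,y$. We write $f_1\asymp f_2$ if $cf_2\le f_1\le Cf_2$. All filtrations are completed.

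\section{Preliminary heat kernel estimates in $\R^d$}

The estimates in this section are essentially those of Mimica \cite{M}; see also \cite[Section 2]{KM}. We include short proofs.

From $H(\lambda)=\int_0^\infty\int_0^{\lambda u}ve^{-v}\,dv\,\mu(du)$ we see that $H$ is increasing and that
\begin{equation}\label{e:H}
H(\lambda)\asymp\int_0^\infty\big(1\wedge(\lambda u)^2\big)\,\mu(du),\qquad H(k\lambda)\le k^2H(\lambda)\quad(k\ge1).
\end{equation}
Consequently $\Theta_b(t,\cdot)$ is non-increasing, and
\begin{equation}\label{e:Theta}
\Theta_b(t,k\rho)\ge k^{-d-4}\,\Theta_{k^2b}(t,\rho)\quad(k\ge1),\qquad \Theta_b(t,\rho)\ge e^{-b}r^{-d}\quad(\rho\le r).
\end{equation}
Since $(\phi(\lambda)/\lambda)'=-H(\lambda)/\lambda^2$ and there is no drift, $\phi(\lambda)=\int_1^\infty H(\lambda v)v^{-2}dv$. Hence $\phi$ also satisfies $L_a(\gamma,C_L)$. As $\phi$ is increasing, $a$ may be replaced by any positive number at the cost of changing $C_L$. Together with the concavity of $\phi$, this gives, for $0<\kappa\le1$,
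\begin{equation}\label{e:Phi}
\Phi(\kappa\rho)\ge\kappa^2\Phi(\rho)\quad(\rho>0),\qquad \Phi(\kappa\rho)\le C\kappa^{2\gamma}\Phi(\rho)\quad(0<\rho\le r_T).
\end{equation}

\begin{lemma}\label{l:S}
{\rm(a)} $\PP(S_t\le2r^2)\ge1/5$.

{\rm(b)} $\PP(S_{t/2}\le\kappa r^2)\le\exp(1-c\kappa^{-\gamma})$ for $0<\kappa\le1$.

{\rm(c)} $\PP(S_t\ge u)\le CtH(1/u)$ for $u\ge2r^2$.
\end{lemma}

\begin{proof}
(a) We have $e^{-1}=\EE e^{-S_t/r^2}\le\PP(S_t\le2r^2)+e^{-2}$, and $e^{-1}-e^{-2}>1/5$.

(b) The probability is at most $e\,\EE e^{-S_{t/2}/(\kappa r^2)}=\exp\big(1-t/(2\Phi(\sqrt\kappa\, r))\big)$. Now use \eqref{e:Phi}.

(c) Let $\lambda=2/u\le r^{-2}$ and $Z=e^{-\lambda S_t}$, so that $\EE Z\ge e^{-1}$. Concavity gives $\phi(\lambda)\le\phi(2\lambda)-\lambda\phi'(2\lambda)$, and therefore
\[
\operatorname{Var}Z=e^{-t\phi(2\lambda)}-e^{-2t\phi(\lambda)}\le t\big(2\phi(\lambda)-\phi(2\lambda)\big)\le tH(2\lambda)\le16\,tH(1/u).
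\]
If $S_t\ge u$, then $Z\le e^{-2}\le\EE Z-1/5$. Apply Chebyshev's inequality.
\end{proof}

By (a) and (b), there is $\kappa_0\in(0,1)$, independent of $t$, such that
\begin{equation}\label{e:bulk}
\PP(\kappa_0r^2\le S_s\le2r^2)\ge1/10\qquad(t/2\le s\le t).
\end{equation}
By (a) and Brownian scaling, for every $\eta>0$,
\begin{equation}\label{e:stay}
\PP_0(\tau_{B(0,\eta r)}>t)\ge\tfrac15\,\PP_0\Big(\sup_{u\le2}|B_u|<\eta\Big)>0.
\end{equation}

\begin{prop}\label{p:free}
We have $p(t,0)\le p(t/2,0)\le Cr^{-d}$, and $p(t,\rho)\le C\,\Theta_{1/16}(t,\rho)$ for all $\rho\ge0$.
\end{prop}

\begin{proof}
We have $p(s,0)=\EE(4\pi S_s)^{-d/2}$, and Lemma \ref{l:S}(b) bounds every moment of $r^2/S_{t/2}$. This proves the first claim and, by \eqref{e:Theta}, the second one for $\rho\le r$.

Let $\rho>r$. Since $g(u,\rho)\le C\rho^{-d}e^{-\rho^2/(8u)}$, the event $\{S_t\le2r^2\}$ contributes at most $Cr^{-d}e^{-\rho^2/(16r^2)}$ to $p(t,\rho)$. Its complement contributes at most $C\rho^{-d}$ times
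\[
\EE\big[(1\wedge S_t/\rho^2)^3;\,S_t>2r^2\big]=3\rho^{-6}\int_0^{\rho^2}u^2\,\PP(S_t>u\vee2r^2)\,du.
\]
By Lemma \ref{l:S}(c) and \eqref{e:H}, the last probability is at most $CtH(1/u)\le Ct\rho^4u^{-2}H(\rho^{-2})$. So the right side is at most $CtH(\rho^{-2})$.
\end{proof}

The upper scaling of $H$ is used only in the next lemma.

\begin{lemma}\label{l:j}
For every $M<\infty$ there is $c>0$ such that $j(\rho)\ge c\rho^{-d}H(\rho^{-2})$ for $0<\rho<M$. If $a=0$, one may take $M=\infty$.
\end{lemma}

\begin{proof}
Let $m(v)=1\wedge v^2$ and $K>1$. Then $m(v)\le K^{-2}m(Kv)+m(v/K)+\mathbf 1_{[1/K,K]}(v)$. Put $v=u/\rho^2$ and integrate against $\mu(du)$. If $\rho^{-2}>Ka$, then \eqref{e:H} and the scaling conditions give
\[
H(\rho^{-2})\le C\big(K^{\delta-2}+K^{-\gamma}\big)H(\rho^{-2})+C\mu\big([\rho^2/K,K\rho^2]\big),
\]
with $C$ independent of $K$. Fix $K$ so large that the first term on the right is at most $H(\rho^{-2})/2$. Since $g(u,\rho)\ge c\rho^{-d}$ for $u\in[\rho^2/K,K\rho^2]$, the claim follows when $\rho^{-2}>Ka$. If $a>0$, the remaining $\rho$ lie in a compact subset of $(0,\infty)$, and we use $j(\rho)\ge j(M)>0$.
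\end{proof}

\section{Preliminary lower bounds of $p_D(t,x,y)$}

In this section $D$ is any open set, possibly $\R^d$. Let $U\subset D$ be open, $x\in U$ and $y\in D\setminus\overline U$. The strong Markov property gives
\begin{equation}\label{e:SM}
p_D(t,x,y)=\EE_x\big[p_D(t-\tau_U,X_{\tau_U},y);\,\tau_U<t,\ X_{\tau_U}\in D\big].
\end{equation}
By the Ikeda--Watanabe formula \cite{IW}, on $(0,\infty)\times(\R^d\setminus\overline U)$ the pair $(\tau_U,X_{\tau_U})$ has the density
\begin{equation}\label{e:IW}
(s,z)\mapsto\int_Up_U(s,x,w)\,j(|w-z|)\,dw.
\end{equation}
Part (a) below uses the comparison with subordinate killed Brownian motion, as in \cite[Section 3]{KM}. Part (b) is the one-jump bound of \cite[Lemma 2]{BGR10}.

\begin{prop}\label{p:int}
Let $\eta\in(0,1]$, $h=\eta r$ and $b=1/(4\kappa_0)$. There is $c=c(\eta)>0$ such that the following hold for $s\in[t/2,t]$, $x,y\in D$ and $\rho=|x-y|$.

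{\rm(a)} If $\delta_D\ge h/2$ on the segment $[x,y]$, then $p_D(s,x,y)\ge cr^{-d}e^{-b\rho^2/r^2}$.

{\rm(b)} If $\delta_D(x)\wedge\delta_D(y)\ge h$ and $\rho\ge2h$, then $p_D(s,x,y)\ge c\,t\,j(\rho+2h)$.
\end{prop}

\begin{proof}
(a) Let $g_D$ be the transition density of $B$ killed on leaving $D$. If $B$ stays in $D$ up to time $S_s$, then $X$ stays in $D$ up to time $s$. Hence $p_D(s,x,y)\ge\EE\, g_D(S_s,x,y)$. (This holds for every $y$, since the left side is continuous and the right side is lower semicontinuous.)

The ratio $g_D(u,x,y)/g(u,\rho)$ is the probability that a Brownian bridge of duration $u$ from $x$ to $y$ stays in $D$. This bridge is the linear path from $x$ to $y$ plus a bridge from $0$ to $0$. For $u\le2r^2$, by scaling, the latter stays in $B(0,h/2)$ with probability at least $c(\eta)$. Thus $g_D(u,x,y)\ge cr^{-d}e^{-b\rho^2/r^2}$ for $u\in[\kappa_0r^2,2r^2]$, and \eqref{e:bulk} finishes the proof.

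(b) The balls $U=B(x,h)$ and $V=B(y,h)$ are disjoint subsets of $D$. By \eqref{e:SM} and \eqref{e:IW},
\begin{align*}
p_D(s,x,y)&\ge\int_0^s\!\int_U\!\int_Vp_U(s',x,w)\,j(|w-z|)\,p_V(s-s',z,y)\,dz\,dw\,ds'\\
&\ge s\,j(\rho+2h)\,\PP_x(\tau_U>t)\,\PP_y(\tau_V>t).
\end{align*}
Now use \eqref{e:stay}.
\end{proof}

\section{Key estimates}

Up to and including Proposition \ref{p:key}, the time $t>0$ is arbitrary and no scaling condition is used. We start from the following result of one-dimensional fluctuation theory.

\begin{thm}[{\cite[Theorem 4.6]{KMR}; see also \cite[Proposition 2.6]{BGR15}}]\label{t:half}
If $d=1$, then
\[
\PP_\ell(\tau_{(0,\infty)}>t)\asymp q(t,\ell)\qquad\text{for all }t,\ell>0,
\]
with absolute constants.
\end{thm}

It is proved in \cite{KMR} for symmetric L\'evy processes, not compound Poisson, whose characteristic exponent $\Psi$ is such that $\Psi(\xi)$ and $\xi^2/\Psi(\xi)$ increase on $(0,\infty)$. For $\Psi(\xi)=\phi(\xi^2)$ this holds because $\phi$ is increasing and concave. Note also that
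\begin{equation}\label{e:q}
q(s,\ell)\le\sqrt{t/s}\;q(t,\ell)\quad(s\le t),\qquad\text{so}\qquad\int_0^tq(s,\ell)\,ds\le2t\,q(t,\ell).
\end{equation}

The next lemma is a variant of the exit estimates in \cite{P} and \cite[Lemma 2.1]{BGR15}. It controls the whole Brownian path, including the parts that $X$ skips.

\begin{lemma}\label{l:wald}
Let $U$ be open, $x\in U$, $\rho>0$ and $\sigma=\rho^2\wedge\inf\{u:|B_u-x|\ge\rho\}$. Then
\[
\PP_x(S_{\tau_U\wedge t}\ge\sigma)\le(4d+2)\,\frac{\EE_x[\tau_U\wedge t]}{\Phi(\rho)}.
\]
\end{lemma}

\begin{proof}
Put $\tau=\tau_U\wedge t$ and $\theta=S_\tau\wedge\sigma$. Given $B$, the time $\tau$ is a stopping time for $S$. Since $S$ is the sum of its jumps and $1\wedge v\le2(1-e^{-v})$, the compensation formula gives
\[
\EE_x\theta\le\EE_x\sum_{s\le\tau}\big((S_s-S_{s-})\wedge\rho^2\big)=\EE_x\tau\int_0^\infty(u\wedge\rho^2)\,\mu(du)\le\frac{2\rho^2\,\EE_x\tau}{\Phi(\rho)}.
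\]
Given $S$, the time $\theta$ is a bounded stopping time for $B$, because
\[
\{S_\tau\le u\}=\{S_t\le u\}\cup\{B_{S_s}\notin U\text{ for some }s\le t\text{ with }S_s\le u\}.
\]
Hence $\EE_x|B_\theta-x|^2=2d\,\EE_x\theta$. On $\{S_\tau\ge\sigma\}$ we have $\theta=\sigma$, and so $\theta+|B_\theta-x|^2\ge\rho^2$. Markov's inequality completes the proof.
\end{proof}

\begin{prop}\label{p:key}
Let $U$ be a ball of radius $R$, or the complement of a closed ball of radius $R$. There are $C\ge1$ and $\eps\in(0,1/2]$, depending only on $d$, such that for all $x\in U$,
\begin{align}
\PP_x(\tau_U>t)&\le C\Big(1+\frac t{\Phi(R)}\Big)q_U(t,x)&&\text{for all }t>0,\label{e:keyU}\\
\PP_x(\tau_U>t)&\ge C^{-1}q_U(t,x)&&\text{for }0<t\le\eps\Phi(R).\label{e:keyL}
\end{align}
\end{prop}

\begin{proof}
Take the centre of the ball to be $0$, and put $\ell=\delta_U(x)$. Suppose first that $\ell>R/2$. Then $(1+t/\Phi(R))\,q(t,\ell)\ge1/2$, which gives \eqref{e:keyU}. Lemma \ref{l:wald} with $\rho=R/2$ gives $\PP_x(\tau_U\le t)\le Ct/\Phi(R)$, and hence \eqref{e:keyL}.

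Now let $\ell\le R/2$, and set
\[
\sigma=(R/4)^2\wedge\inf\big\{u:\big||B_u|-|x|\big|\ge R/4\big\}.
\]
For $u\le\sigma$ we have $R/4\le|B_u|\le7R/4$ and
\[
|B_u|=|x|+\beta_u+\int_0^u\frac{d-1}{|B_v|}\,dv,
\]
where $\beta_u=\int_0^u|B_v|^{-1}B_v\cdot dB_v$ is a linear Brownian motion with $\langle\beta\rangle_u=2u$. Define
\begin{align*}
M&:=\exp\Big(-\int_0^\sigma\frac{d-1}{2|B_v|}\,d\beta_v-\int_0^\sigma\frac{(d-1)^2}{4|B_v|^2}\,dv\Big)\\
&\phantom{:}=\Big(\frac{|x|}{|B_\sigma|}\Big)^{(d-1)/2}\exp\Big(\frac{(d-1)(d-3)}4\int_0^\sigma\frac{dv}{|B_v|^2}\Big).
\end{align*}
The second expression comes from It\^o's formula for $\log|B|$, and it shows that $C^{-1}\le M\le C$. So the probability measure $d\QQ=M\,d\PP_x$ is comparable to $\PP_x$. Since $M$ is a function of $B$, under $\QQ$ the subordinator keeps its law and remains independent of $B$. By Girsanov's theorem,
\[
W_u:=\ell\pm\Big(\beta_u+\int_0^{u\wedge\sigma}\frac{d-1}{|B_v|}\,dv\Big)
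\]
is, under $\QQ$, a linear Brownian motion started at $\ell$. We take the minus sign for the ball and the plus sign for its exterior. Then $W_u=\pm(|B_u|-R)$ for $u\le\sigma$. It follows that $\sigma=(R/4)^2\wedge\inf\{u:|W_u-\ell|\ge R/4\}$, and that
\[
B_u\in U\iff W_u>0\qquad(u\le\sigma).
\]

Let $\zeta=\inf\{s:W_{S_s}\le0\}$. On the event $\{S_{\zeta\wedge t}<\sigma\}$, this equivalence applies at $u=S_s$ for all $s\le\zeta\wedge t$. So on this event $\tau_U>t$ if and only if $\zeta>t$. We apply Lemma \ref{l:wald} in dimension one, to $W$ and the half-line under $\QQ$, and then Theorem \ref{t:half} and \eqref{e:q}:
\[
\big|\QQ(\tau_U>t)-\QQ(\zeta>t)\big|\le\QQ(S_{\zeta\wedge t}\ge\sigma)\le\frac6{\Phi(R/4)}\int_0^t\QQ(\zeta>s)\,ds\le\frac{Ct}{\Phi(R)}\,q(t,\ell).
\]
Since $\QQ(\zeta>t)\asymp q(t,\ell)$ by Theorem \ref{t:half}, and $\QQ\asymp\PP_x$, both \eqref{e:keyU} and \eqref{e:keyL} follow.
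\end{proof}

We return to the $C^{1,1}$ open set $D$ and to $t\le T$. By (E), \eqref{e:keyU} and \eqref{e:q},
\begin{equation}\label{e:surv}
\PP_x(\tau_D>t)\le Cq_D(t,x),\qquad\EE_x[\tau_D\wedge t]\le Ct\,q_D(t,x)\qquad(x\in D).
\end{equation}
For the lower bound we need the surviving process to be away from the boundary (compare \cite[Lemma 6.2]{KM}).

\begin{cor}\label{c:land}
There are $c>0$ and $0<\eta\le R_0/r_T$ with the following property. For each $t\le T$ there is $s\in(0,t/4]$ such that, for all $x\in D$,
\[
\PP_x(\tau_D>s,\ X_s\in A_x)\ge c\,q_D(t,x),\qquad\text{where }A_x:=\{z\in B(x,2r):\delta_D(z)\ge\eta r\}.
\]
\end{cor}

\begin{proof}
Let $R=R_0r/r_T\le R_0\wedge r$ and $s=\eps\Phi(R)/2\le t/4$. Let $U$ be the ball of radius $R$ given by (I). For $\kappa\in(0,1]$, Proposition \ref{p:key} and the Markov property at time $s$ give
\[
c\,q_U(s,x)\le\PP_x(\tau_U>2s)\le\PP_x\big(\tau_U>s,\ \delta_U(X_s)\ge\kappa R\big)+Cq_U(s,x)\,q(s,\kappa R).
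\]
By \eqref{e:Phi}, $q(s,\kappa R)\le C\kappa^\gamma$. Fix $\kappa$ so small that the last term is at most half of the left side, and put $\eta=\kappa R_0/r_T$. Then $\{z\in U:\delta_U(z)\ge\kappa R\}\subset A_x$. Finally, $q_U(s,x)\ge q_D(t,x)$, because $\delta_U(x)=\delta_D(x)\wedge R$, $s\le t$ and $q(s,R)=1$.
\end{proof}

\section{Upper bound estimates}

We first note that, for $\ell\ge2r$,
\begin{equation}\label{e:shift}
\sup_{s\le t}p(s,\ell+2r)+t\,j(\ell+2r)\le Cp(t,\ell).
\end{equation}
For the second term this is Proposition \ref{p:int}(b) with $D=\R^d$ and $\eta=1$. For the first, the semigroup identity gives $p(t,\ell)\ge\PP_0(|X_{t-s}|<r)\,p(s,\ell+r)$, and \eqref{e:stay} bounds this probability from below.

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Put $\rho=|x-y|$. We claim that
\begin{equation}\label{e:one}
p_D(t,x,y)\le Cq_D(t,x)\,p(t,\rho/3).
\end{equation}
If $\rho<18r$, then by \eqref{e:surv} and Proposition \ref{p:free},
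\[
p_D(t,x,y)\le\PP_x(\tau_D>t/2)\,p(t/2,0)\le Cq_D(t,x)\,r^{-d}.
\]
Proposition \ref{p:int}(a) with $D=\R^d$ gives $r^{-d}\le Cp(t,\rho/3)$, so \eqref{e:one} holds.

Let $\rho\ge18r$ and $U=D\cap B(x,r)$. As in \cite[Lemma 2]{BGR10}, split \eqref{e:SM} according to whether $|X_{\tau_U}-x|\le\rho/2$. In the first case $|X_{\tau_U}-y|\ge\rho/2$. In the second we use \eqref{e:IW}, where now $|w-z|\ge\rho/2-r$, together with $\int_Dp_D(t-s,z,y)\,dz\le1$. This gives
\[
p_D(t,x,y)\le\PP_x(\tau_U<t,\ X_{\tau_U}\in D)\,\sup_{s\le t}p(s,\rho/2)+\EE_x[\tau_U\wedge t]\;j(\rho/2-r).
\]
On the event $\{\tau_U<t,\ X_{\tau_U}\in D\}$, the Brownian motion has left $B(x,r)$ by time $S_{\tau_U\wedge t}$. By Lemma \ref{l:wald}, this event has probability at most $C\,\EE_x[\tau_U\wedge t]/t$. By \eqref{e:surv}, $\EE_x[\tau_U\wedge t]\le Ct\,q_D(t,x)$. Since $\rho/2-r\ge\rho/3+2r$, the claim follows from \eqref{e:shift} with $\ell=\rho/3$.

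Now use the semigroup identity and symmetry, and apply \eqref{e:one} at time $t/2$ to both factors:
\begin{align*}
p_D(t,x,y)&=\int_Dp_D(t/2,x,z)\,p_D(t/2,y,z)\,dz\\
&\le Cq_D(t,x)\,q_D(t,y)\int_{\R^d}p(t/2,|x-z|/3)\,p(t/2,|z-y|/3)\,dz.
\end{align*}
The last integral equals $3^dp(t,\rho/3)$, which proves \eqref{e:up1}. Proposition \ref{p:free} and \eqref{e:Theta} give \eqref{e:up2} with $a_U=1/144$.
\end{proof}

\section{Lower bound estimates}

In this section $D$ is bounded or $a=0$. Let $\eta$ be the constant in Corollary \ref{c:land}, let $h=\eta r\le R_0$, and let $b$ be as in Proposition \ref{p:int}.

\begin{lemma}\label{l:inner}
If $s\in[t/2,t]$ and $\delta_D(x)\wedge\delta_D(y)\ge h$, then $p_D(s,x,y)\ge c\,\Theta_b(t,|x-y|)$.
\end{lemma}

\begin{proof}
Put $\rho=|x-y|$. We first show that
\begin{equation}\label{e:gauss}
p_D(s,x,y)\ge cr^{-d}e^{-b\rho^2/r^2}\qquad\text{if }\rho^2\le4R_0h.
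\end{equation}
By Proposition \ref{p:int}(a), it suffices to rule out a point $w=(1-\theta)x+\theta y$, $0\le\theta\le1$, with $\delta_D(w)=h/2$. Given such a point, (E) provides $z$ with $B(z,R_0)\subset D^c$ and $|w-z|=R_0+h/2$. Both $|x-z|$ and $|y-z|$ are at least $R_0+h$, so
\[
|w-z|^2=(1-\theta)|x-z|^2+\theta|y-z|^2-\theta(1-\theta)\rho^2\ge(R_0+h)^2-R_0h>(R_0+h/2)^2.
\]
This contradiction proves \eqref{e:gauss}.

If $\rho<2h$, then \eqref{e:gauss} gives $p_D(s,x,y)\ge cr^{-d}$, which is enough. If $\rho\ge2h$, then Proposition \ref{p:int}(b), Lemma \ref{l:j} and \eqref{e:H} give
\[
p_D(s,x,y)\ge c\,t\,j(2\rho)\ge c\,t\rho^{-d}H(\rho^{-2}).
\]
Together with \eqref{e:gauss}, this settles the case $\rho^2\le4R_0h$.

It remains to see that the Gaussian term is negligible when $\rho^2>4R_0\eta r$. In that case $r^2\rho^{-4}\le C$. Since also $r\le r_T$, we get $r^2\rho^{-4}\le C(1\wedge\rho^{-4})\le CH(\rho^{-2})$ from \eqref{e:H}. By \eqref{e:Phi}, $r^2\le r_T^2\,t/T$. Therefore
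\[
r^{-d}e^{-b\rho^2/r^2}\le Cr^{-d}(r/\rho)^{d+4}=Cr^2\rho^{-d}\cdot r^2\rho^{-4}\le Ct\rho^{-d}H(\rho^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Take $s$, $A_x$ and $A_y$ from Corollary \ref{c:land}, and put $\rho=|x-y|$. For $x'\in A_x$ and $y'\in A_y$ we have $|x'-y'|\le5(\rho\vee r)$. Since $t-2s\in[t/2,t]$, Lemma \ref{l:inner} and \eqref{e:Theta} give
\[
p_D(t-2s,x',y')\ge c\,\Theta_{25b}(t,\rho\vee r)\ge c\,\Theta_{25b}(t,\rho).
\]
By the semigroup identity, symmetry and Corollary \ref{c:land},
\begin{align*}
p_D(t,x,y)&\ge\int_{A_x}\!\int_{A_y}p_D(s,x,x')\,p_D(t-2s,x',y')\,p_D(s,y,y')\,dy'\,dx'\\
&\ge c\,q_D(t,x)\,q_D(t,y)\,\Theta_{25b}(t,\rho).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(c)]
This is the usual ground state argument (see \cite{DS}). Let $f=\sqrt{\Phi(\delta_D)}$ and let $(P^D_t)$ be the killed semigroup. As $D$ is bounded, parts (a) and (b) at time $T$ give
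\[
p_D(T,x,y)\asymp f(x)f(y)\qquad(x,y\in D).
\]
So $P^D_T$ is a compact self-adjoint operator on $L^2(D)$ with a positive kernel. Its largest eigenvalue $e^{-T\lambda^D}$ has an eigenfunction $\varphi\ge0$, since taking absolute values does not decrease the Rayleigh quotient. Choose the version with $\varphi=e^{T\lambda^D}P^D_T\varphi$ everywhere. Then $\varphi\asymp f$, and $P^D_s\varphi=e^{-s\lambda^D}\varphi$ for all $s\ge0$. Applying $P^D_{t-T}$ to $p_D(T,\cdot,y)\asymp\varphi(\cdot)\varphi(y)$ yields, for $t\ge T$,
\[
p_D(t,x,y)\asymp e^{-(t-T)\lambda^D}\varphi(x)\varphi(y)\asymp e^{-t\lambda^D}f(x)f(y).
\]
Finally, $\lambda^D>0$ because $p_D(t,x,y)\le\EE(4\pi S_t)^{-d/2}\to0$ as $t\to\infty$.
\end{proof}

\end{document}
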